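# A short proof of the adaptive rate for testing uniformity from noisy directional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacour and Pham Ngoc found the adaptive minimax rate for testing uniformity on the sphere when each observation is perturbed by a random rotation. Their proof rests on the Giné–Latała–Zinn inequality for U-statistics and on a long variance computation. We prove their theorem, for the same test, by elementary means. Under the null hypothesis the statistic is a martingale whose conditional variance is controlled by its own current value, so one stopping time gives the required Gaussian tail. Under the alternative, one Hilbert–Schmidt norm controls the whole variance. The proof also extends the theorem from smoothness $s\ge1$ to all $s>0$, gives an explicit threshold, and identifies the dependence on the Sobolev radius.

## 1. The theorem

### Setting

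Let $\sigma$ be the uniform probability measure on $\mathbb S^2$. Densities, the norm $\|\cdot\|$ and the inner product all refer to $\sigma$. Let $H_l$ be the space of real spherical harmonics of degree $l$. We use the following textbook facts [11, Ch. IV].

- The spaces $H_l$ are rotation invariant and decompose $L^2(\sigma)$ orthogonally.
- The dimension of $H_l$ is $2l+1$, and any orthonormal basis $(Y_{lm})_m$ of it satisfies $\sum_mY_{lm}^2\equiv2l+1$.
- $H_0\oplus\dots\oplus H_r$ consists of the polynomials of degree at most $r$, restricted to the sphere.

By Cauchy–Schwarz, it follows that
$$\|h\|_\infty\le(r+1)\|h\|\qquad\text{for every polynomial $h$ of degree at most }r. \tag{1}$$

We observe $Z_i=\varepsilon_iX_i$ for $i=1,\dots,N$. The points $X_i$ have density $f$, the rotations $\varepsilon_i$ have a known common law, and all these variables are independent. The null hypothesis is $f=1$, and the subscript $0$ refers to it.

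The density of $Z_i$ is $Kf$, where $Kh(x)=\mathbb E\,h(\varepsilon_1^{-1}x)$. As an average of rotations, $K$ fixes constants, preserves each $H_l$, and is a contraction of $L^2$. We assume, as in [1, Assumption 1], that for some $\nu\ge0$ and $d_0,d_1>0$,
$$d_0\,l^{-\nu}\|h\|\le\|Kh\|\le d_1\,l^{-\nu}\|h\|\qquad(h\in H_l,\ l\ge1). \tag{2}$$
Taking $l=1$ shows that $d_0\le1$.

Write $f_l$ for the component of $f$ in $H_l$, and put
$$|f|_s^2=\sum_{l\ge1}(1+l(l+1))^s\|f_l\|^2,\qquad w=\sqrt{\log\log N},\qquad \psi_N(s)=(N/w)^{-2s/(2s+2\nu+1)}.$$

### The test

Let $\Pi_L$ be the orthogonal projection onto $\mathcal E_L=H_1\oplus\dots\oplus H_L$. Let $k_x\in\mathcal E_L$ represent evaluation at $x$, so that $\langle h,k_x\rangle=h(x)$ for $h\in\mathcal E_L$. Set
$$\Phi(x)=K^{-1}k_x,\qquad T_L=\binom N2^{-1}\sum_{i<j}\langle\Phi(Z_i),\Phi(Z_j)\rangle .$$
Let $\mathcal L$ be the set of powers of two in $[w^2,\,2N/w^3)$. For a constant $\kappa>0$, define
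$$D_N=\mathbf 1\bigl\{\,|T_L|>\kappa L^{2\nu+1}w/N\ \text{ for some }L\in\mathcal L\,\bigr\}.$$

This is the test of [1], with the same grid, written without coordinates. That paper uses the area measure $4\pi\sigma$. Its statistic, threshold and squared norms are therefore ours divided by $4\pi$.

### Statement

Fix $R>0$, a compact interval $I\subset(0,\infty)$, and positive continuous functions $C$ and $A$ on $I$. To obtain the results of [1], take $C$ constant and $A=1$. For a test $\Delta$, let
$$\beta_N(\Delta)=\sup\bigl\{\mathbb P_f(\Delta=0):\ s\in I,\ f\text{ a density},\ |f|_s\le R,\ \|f-1\|^2\ge C\psi_N(s)\bigr\}.$$

**Theorem.** *Assume (2), and let $N\to\infty$.*

**(a)** *If $\kappa>4d_0^{-2}$, then $\mathbb P_0(D_N=1)\to0$.*

**(b)** *For any $\kappa>0$, if $C>\kappa A^{2\nu+1}+R^2(2/A)^{2s}$ for all $s\in I$, then $\beta_N(D_N)\to0$.*

**(c)** *Put*
$$c_*=3\cdot4^{-\nu-1}(d_0/d_1)^2,\qquad \alpha(s)=\frac{4\nu+2}{2s+2\nu+1}.$$
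*If $I$ has positive length and $C\le c_*R^{\alpha(s)}$ for all $s\in I$, then*
$$\inf_\Delta\{\mathbb P_0(\Delta=1)+\beta_N(\Delta)\}\to1.$$

## 2. Previous results and what is new

### The known theorem

The main result of Lacour and Pham Ngoc [1] is that $\psi_N(s)$ is the adaptive rate for $s\ge1$. It has two halves.

Their **Theorem 3** says that both errors of $D_N$ tend to zero when $s\ge1$ and, in our normalization, $C>\kappa+4^s(1+R^2)$. Their $\kappa$ is a sufficiently large constant, inherited from an exponential inequality. Parts (a) and (b), with $I=\{s\}$ and $A=1$, give this conclusion under the weaker condition $C>\kappa+4^sR^2$.

Their **Theorem 2** is the lower bound, for any set of smoothness indices containing an interval of $[1,\infty)$. Its hypothesis is printed as $C\le cR^2$, with $c$ independent of $R$. Their proof also needs $C$ to be small independently of $R$, so what it establishes is the result for $C\le c\min(R^2,1)$. Part (c) contains this, because $0<\alpha(s)<2$. The claim for faster rates follows, since a smaller separation enlarges the alternative.

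This correction for large $R$ is necessary. Given $c>0$, take $I=[1,2]$ and $\kappa>4d_0^{-2}$. Choose $A$ so that $(2/A)^{2s}\le c/2$ on $I$, and then $R$ so that $\kappa A^{2\nu+1}<cR^2/2$. By (a) and (b), both errors tend to zero at $C=cR^2$.

### The known proofs

The factor $\sqrt{\log\log N}$ goes back to Spokoiny [2] and, for densities, to Ingster [3]. Attaining it by a union bound over about $\log N$ resolutions requires a Gaussian tail for a degenerate U-statistic, down to probability $o(1/\log N)$. This is the main difficulty.

The proof in [1], the only one I know for this theorem, obtains the tail from the Giné–Latała–Zinn inequality [4]. That inequality rests on decoupling and on Talagrand's inequality for empirical processes. Applying it requires estimates of four different norms of the kernel. The power is then obtained from a five-term variance bound, computed in coordinates.

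Proofs in related models use comparable tools. On the line, Butucea, Matias and Pouet [5] prove a nonuniform Berry–Esseen theorem for degenerate U-statistics. On the circle, Schluttenhofer and Johannes [6] use a four-norm exponential inequality for U-statistics together with Bernstein's inequality.

### The contribution

The main contribution is an elementary proof of the upper bound.

1. Lemma 1 replaces the Giné–Latała–Zinn inequality and the four norm estimates. It uses optional stopping at a bounded time, Markov's inequality, and the fourth moment of a sum of independent variables.
2. Lemma 2 replaces the variance computation by a single second-moment estimate.

The range $0<s<1$ and the explicit threshold are not in [1]. Neither is the correct order in $R$: with $A=R^{2/(2s+2\nu+1)}$, the condition in (b) becomes $C>(\kappa+4^s)R^{\alpha(s)}$, which matches (c).

The individual devices have precedents. Houdré and Reynaud-Bouret [7] treat degenerate U-statistics as martingales, and control the conditional moments by Talagrand's inequality. Ziemann [8] uses the martingale structure for sub-Gaussian quadratic forms. Stopping an exponential supermartingale is the method of Freedman [9], and replacing the exponential by a positive quadratic is in the spirit of Catoni [10]. The simplification here comes from identity (5), which removes the need for a separate concentration inequality for the conditional variance.

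The lower bound follows Ingster's method [3], as does [1]. I have only shortened it and added the case of small $s$.

Sections 3–5 contain the complete proof in the range treated in [1]. Section 6 extends (c) to all $s>0$.

## 3. The error of the first kind

On $\mathcal E_L$, the operator $K^{-1}$ has norm at most $\Lambda=d_0^{-1}L^\nu$. We need three properties of $\Phi$:
$$\|\Phi(x)\|\le\Lambda(L+1),\qquad \int\langle v,\Phi\rangle^2\,d\sigma\le\Lambda^2\|v\|^2\quad(v\in\mathcal E_L),\qquad \mathbb E_f\Phi(Z_1)=\Pi_Lf. \tag{3}$$
The first holds because $\|k_x\|\le L+1$, by (1). The second holds because $x\mapsto\langle v,\Phi(x)\rangle$ is the function $(K^{-1})^*v$. The third holds because $\mathbb E_fk_{Z_1}=\Pi_LKf=K\Pi_Lf$.

**Lemma 1.** *Let $V_1,\dots,V_N$ be i.i.d. centered vectors in a Euclidean space. Suppose that $\|V_1\|\le b$ and that $\mathbb E\langle v,V_1\rangle^2\le\|v\|^2$ for all $v$. Then, for $0<u\le b/8$,*
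$$\mathbb P\Bigl(\Bigl|\sum_{i<j}\langle V_i,V_j\rangle\Bigr|>2Nbu\Bigr)\le2e^{-u^2}+u^4\Bigl(\frac1N+\frac{b^2}{N^2}\Bigr). \tag{4}$$

*Proof.* Put $t=2Nbu$ and $\lambda=u/(Nb)$. With $S_0=0$ and $M_0=0$, define
$$S_k=\sum_{i\le k}V_i,\qquad \xi_k=\langle S_{k-1},V_k\rangle,\qquad M_k=\sum_{j\le k}\xi_j=\sum_{i<j\le k}\langle V_i,V_j\rangle.$$
Given $V_1,\dots,V_{k-1}$, the increment $\xi_k$ has mean zero and variance at most $\|S_{k-1}\|^2$. This bound is controlled by the martingale itself:
$$\|S_k\|^2=\sum_{i\le k}\|V_i\|^2+2M_k. \tag{5}$$
Let $\tau$ be the first $k$ with $|M_k|>t$, or $N$ if there is none. For $k<\tau$, (5) gives $\|S_k\|^2\le kb^2+2t$. Since $u\le b/8$,
$$\sum_{k<\tau}\|S_k\|^2\le\tfrac12N^2b^2+2Nt\le N^2b^2. \tag{6}$$

Now consider
$$W_k=\prod_{j=1}^k(1+\lambda\xi_j+\lambda^2\xi_j^2)\,e^{-\lambda^2\|S_{j-1}\|^2}.$$
Each factor is positive. It has conditional mean at most $1$, because $(1+y)e^{-y}\le1$. Hence $\mathbb EW_\tau\le1$.

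Let $G$ be the event that $|\lambda\xi_k|\le1$ for all $k\le N$. We have $1+y+y^2\ge e^y$ for $|y|\le1$. So on $G\cap\{M_\tau>t\}$, (6) gives
$$W_\tau\ge\exp(\lambda t-\lambda^2N^2b^2)=e^{u^2}.$$
By Markov's inequality, this event has probability at most $e^{-u^2}$. Replacing $\lambda$ by $-\lambda$ gives the same bound for $G\cap\{M_\tau<-t\}$. Since $|M_N|>t$ implies $|M_\tau|>t$,
$$\mathbb P(|M_N|>t)\le2e^{-u^2}+\mathbb P(G^c). \tag{7}$$

Finally, given $V_k$, the variable $\xi_k$ is a sum of $k-1$ independent centered terms. Each has absolute value at most $b^2$ and variance at most $b^2$. Thus $\mathbb E\xi_k^4\le3(k-1)^2b^4+(k-1)b^6$, and
$$\mathbb P(G^c)\le\lambda^4\sum_{k\le N}\mathbb E\xi_k^4\le\lambda^4(N^3b^4+N^2b^6)=u^4\Bigl(\frac1N+\frac{b^2}{N^2}\Bigr).\qquad\square$$

**Proof of (a).** Choose $a>1$ with $4ad_0^{-2}<\kappa$. Under the null hypothesis, (3) shows that the vectors $V_i=\Phi(Z_i)/\Lambda$ satisfy the assumptions of Lemma 1 with $b=L+1$.

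Take $u=aw$. Every $L\in\mathcal L$ is at least $w^2$. So for large $N$ and all $L\in\mathcal L$, we have $u\le b/8$, and outside the event in (4),
$$|T_L|\le\frac{4a\,d_0^{-2}L^{2\nu}(L+1)\,w}{N-1}\le\frac{\kappa L^{2\nu+1}w}{N}.$$
The grid has $O(\log N)$ elements. It is geometric, so $\sum_{L\in\mathcal L}(L+1)^2=O(N^2/w^6)$. Summing (4) over the grid gives
$$\mathbb P_0(D_N=1)=O\Bigl((\log N)^{1-a^2}+\frac{w^4\log N}{N}+\frac1{w^2}\Bigr)\to0.\qquad\square$$

## 4. The error of the second kind

**Lemma 2.** *For a density $f\in L^2$, put $m=\|\Pi_Lf\|^2$ and $\delta=\Lambda^2(L+1)\|f\|/N$. Then*
$$\mathbb E_fT_L=m,\qquad \operatorname{Var}_fT_L\le4\delta(m+\delta).$$

*Proof.* The formula for the mean follows from (3). Let $U(x,y)=\langle\Phi(x),\Phi(y)\rangle$ and $p=Kf$. Use the inequality $p(x)p(y)\le\frac12(p(x)^2+p(y)^2)$ and the symmetry of $U$, and then (3):
$$\mathbb E_fU(Z_1,Z_2)^2\le\int p(x)^2\int U(x,y)^2\,d\sigma(y)\,d\sigma(x)\le\Lambda^4(L+1)^2\|p\|^2\le(N\delta)^2.$$
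The left side is the squared Hilbert–Schmidt norm of $\Sigma=\mathbb E_f[\Phi(Z_1)\otimes\Phi(Z_1)]$. Therefore
$$\mathbb E_f[U(Z_1,Z_2)U(Z_1,Z_3)]=\langle\Pi_Lf,\Sigma\,\Pi_Lf\rangle\le N\delta m.$$
Terms of $T_L$ indexed by disjoint pairs are independent, and each pair shares exactly one index with $2(N-2)$ others. Hence
$$\operatorname{Var}_fT_L\le\binom N2^{-1}\bigl(N^2\delta^2+2(N-2)N\delta m\bigr)\le4\delta(m+\delta).\qquad\square$$

**Proof of (b).** All estimates below are uniform over the pairs $(s,f)$ in the definition of $\beta_N$. Put $\ell=(N/w)^{1/(2s+2\nu+1)}$, so that
$$\psi:=\psi_N(s)=\ell^{-2s}=\ell^{2\nu+1}w/N.$$
Let $L$ be the power of two in $(A\ell/2,A\ell]$. The exponent $1/(2s+2\nu+1)$ stays in a compact subset of $(0,1)$, so $L\in\mathcal L$ for large $N$. The threshold at $L$ is at most $t=\kappa A^{2\nu+1}\psi$.

By the hypothesis on $C$ and the compactness of $I$, there is a fixed $\eta>0$ such that
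$$m\ge\|f-1\|^2-R^2L^{-2s}\ge\bigl(C-R^2(2/A)^{2s}\bigr)\psi\ge t+\eta\psi.$$
In particular, $m/(m-t)=O(1)$. Since $\|f\|^2\le1+R^2$, we also have $\delta=O(\psi/w)$, and so $\delta/(m-t)=O(1/w)$. Chebyshev's inequality gives
$$\mathbb P_f(D_N=0)\le\mathbb P_f(T_L\le t)\le\frac{4\delta(m+\delta)}{(m-t)^2}=O(1/w).\qquad\square$$

## 5. The lower bound

**Proof of (c).** Let $\mathcal J$ be the set of powers of two $L$ such that
$$L^{2s+2\nu+1}=R^2N/w\qquad\text{for some }s=s_L\in I. \tag{8}$$
As $s$ ranges over $I$, the logarithm of the real solution $L$ of (8) covers an interval of length of order $\log N$. Thus $|\mathcal J|$ is of order $\log N$. Also $\min\mathcal J\to\infty$.

*The alternatives.* Fix $L\in\mathcal J$ and $s=s_L$. Let $e_1,\dots,e_n$ be an orthonormal basis of $\bigoplus_{L/2\le l<L}H_l$, so that $n=3L^2/4$. For $\theta\in\{-1,1\}^n$, put
$$\gamma=d_0RL^{-s-\nu-1},\qquad h_\theta=\gamma\sum_i\theta_ie_i,\qquad g_\theta=K^{-1}h_\theta.$$
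Since $\|h_\theta\|^2=n\gamma^2$, (2) gives
$$c_*R^2L^{-2s}\le\|g_\theta\|^2\le R^2L^{-2s}.$$
By (8), the left side equals $c_*R^{\alpha(s)}\psi_N(s)$, which is at least $C\psi_N(s)$. Moreover $|g_\theta|_s\le L^s\|g_\theta\|\le R$, because $1+l(l+1)\le L^2$ for $l<L$.

Call $\theta$ *good* if $\|g_\theta\|_\infty\le1$. In that case $1+g_\theta$ is a density, and it is one of the alternatives in the definition of $\beta_N$. We claim that, for large $N$,
$$\text{for each }L\in\mathcal J,\text{ at least half of the vectors }\theta\text{ are good.} \tag{9}$$
If $\min I>1$, they are all good, since $\|g_\theta\|_\infty\le RL^{1-s}$ by (1). This covers the setting of [1], where one can shrink the interval so that $\min I>1$. Section 6 proves (9) in general.

*The likelihood ratio.* Let $Q_L$ be the average, over good $\theta$, of the likelihood ratio $\prod_{j\le N}(1+h_\theta(Z_j))$. Then $\mathbb E_0Q_L=1$. For any two bounded densities $1+h$ and $1+h'$, we have $1+\langle h,h'\rangle\ge0$ and
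$$\mathbb E_0\prod_{j\le N}(1+h(Z_j))(1+h'(Z_j))=(1+\langle h,h'\rangle)^N\le e^{N\langle h,h'\rangle}.$$
Different values of $L$ use orthogonal spaces, so the equality shows that the $Q_L$ are uncorrelated.

For a single $L$, use the inequality and extend the average to all pairs $(\theta,\theta')$. By (9), this costs a factor of at most $4$:
$$\mathbb E_0Q_L^2\le4\cosh(N\gamma^2)^n\le4e^{nN^2\gamma^4/2}\le4e^{w^2/2}=4\sqrt{\log N}.$$
Here we used $n\le L^2$ and $NL\gamma^2=d_0^2w\le w$.

The average $Q=|\mathcal J|^{-1}\sum_{L\in\mathcal J}Q_L$ therefore has mean $1$ and variance at most $4\sqrt{\log N}/|\mathcal J|$, which tends to $0$. For every test $\Delta$,
$$\mathbb P_0(\Delta=1)+\beta_N(\Delta)\ge\mathbb E_0[\Delta+(1-\Delta)Q]\ge1-\mathbb E_0|Q-1|=1-o(1).$$
The test that always rejects has total error $1$, so the infimum tends to $1$. $\square$

## 6. Positivity for all $s>0$

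It remains to prove (9) when $\min I\le1$. Let $\theta$ be uniform on $\{-1,1\}^n$, and fix an integer $q>1/\min I$.

For each $x$, the value $g_\theta(x)=\langle h_\theta,(K^{-1})^*k_x\rangle$ is a linear combination of independent signs. Its variance is at most
$$\gamma^2\Lambda^2(L+1)^2\le4R^2L^{-2s}.$$
Expanding its $2q$-th power and comparing term by term with a Gaussian sum gives
$$\mathbb E_\theta\,g_\theta(x)^{2q}\le(2q-1)!!\,(4R^2L^{-2s})^q.$$
The polynomial $g_\theta^q$ has degree less than $qL$. Applying (1) to it, we obtain
$$\mathbb P_\theta(\|g_\theta\|_\infty>1)\le\mathbb E_\theta\|g_\theta^q\|_\infty^2\le(qL)^2\int\mathbb E_\theta\,g_\theta^{2q}\,d\sigma=O(L^{2-2sq}).$$
This tends to zero uniformly over $L\in\mathcal J$. Thus (9) holds, and the theorem is proved. $\square$

## 7. A remark on the constant in the original threshold

The threshold in [1] is written in terms of the constant $K_0$ of their Lemma 1. That lemma asserts that
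$$\mathbb P_0\bigl(|T_L|>L^{2\nu+1}u_N/N\bigr)\le K_1e^{-K_0u_N^2}$$
for some constants $K_0,K_1>0$, provided $u_N/L$, $Lu_N^3/N$ and $Lu_N^8/N^2$ are bounded. We did not need this inequality, but it also follows from (7), without the third condition.

Bennett's inequality [12] implies the following. A sum of independent centered variables, each bounded in absolute value by $B$ and with total variance at most $v$, exceeds $y>0$ in absolute value with probability at most $2(ev/(By))^{y/B}$.

In the proof of Lemma 1, apply this to $\xi_k$ given $V_k$, with $B=b^2$, $v=Nb^2$ and $y=1/\lambda$. Suppose that $1\le u\le b/8$ and $bu^3\le N$. Then $r=N/(bu)$ is at least $u^2$, and
$$\mathbb P(G^c)\le2N(eu/b)^r=2e\,ru^2(eu/b)^{r-1}\le2e\,r^2(e/8)^{r-1}=O(e^{-r}),$$
because $e^2<8$. The right side of (7) is therefore $O(e^{-u^2})$. For $u<1$ this bound is trivial.

Now take $u=cu_N$, where $0<c\le d_0^2/16$ is small enough that $u\le b/8$ and $bu^3\le N$. On the event $|M_N|\le2Nbu$, we have $|T_L|\le L^{2\nu+1}u_N/N$. This proves the inequality with $K_0=c^2$, in either normalization. The corresponding threshold of [1] has $\kappa=4\pi\sqrt{2/K_0}>4d_0^{-2}$, so it is covered by part (a).
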